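# Fenchel–Nielsen boxes and scalar curvature on moduli space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Liu and Wu, conjectured by Farb and Weinberger, that no cover of the moduli space of curves has a metric of uniformly positive scalar curvature quasi-isometric to the Teichmüller metric. The proof uses Fenchel–Nielsen coordinates, Wolpert's length inequality, the Lichnerowicz formula and the harmonic oscillator. Liu and Wu also state that on a finite cover, every metric dominating the Teichmüller metric has negative scalar curvature somewhere. We show that this statement is false in every genus $g\ge2$, and we prove corrected versions.

## 1. Results

Fix $g\ge 2$, and put $k=3g-3$ and $n=2k$. Let $\mathcal T$ be the Teichmüller space of a closed surface of genus $g$, with Teichmüller norm $\|\cdot\|_T$ and distance $d_T$. A *cover* of the moduli space $\mathcal M_g$ is a quotient $M=\mathcal T/\Gamma$ by a subgroup of the mapping class group. A Riemannian metric on $M$ means a smooth $\Gamma$-invariant metric $h$ on $\mathcal T$. As in [LW, §6], $h$ is *quasi-isometric* to the Teichmüller metric if the identity $(\mathcal T,d_h)\to(\mathcal T,d_T)$ is a quasi-isometry.

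Liu and Wu state two theorems [LW, Theorems 1.1 and 1.2].

**(I)** If $M$ is a finite cover and $h\ge c\|\cdot\|_T^2$ for some $c>0$, then $\inf \mathrm{Sc}_h<0$.

**(II)** No cover $M$ has a complete metric of uniformly positive scalar curvature that is quasi-isometric to the Teichmüller metric.

### Previous work

Statement (II) contains the Farb–Weinberger conjecture [Fa, Conjecture 4.6]. Leuzinger [Le] treated finite covers and the bi-Lipschitz class, using reduction theory and ideas of Chang [Ch]. Wu [Wu] treated Hermitian metrics. Farb and Weinberger announced a proof using Chang's method and the asymptotic cone of $\mathcal M_g$ (see [LW, §1]).

The simplest proof of (II) that I know in the literature is the one in [LW]. It combines uniform contractibility of $\mathcal T$ with two deep theorems:

- $\mathcal T$ has finite asymptotic dimension (Bestvina–Bromberg–Fujiwara [BBF]);
- the coarse Baum–Connes conjecture holds in finite asymptotic dimension (Yu [Yu]).

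The general width theorem announced in [O] could replace these two inputs, but that would only move the difficulty into another deep result.

### What is new

We prove the following directly.

**Theorem A.** *Let $h$ be any Riemannian metric on $\mathcal T$ such that $d_T\le L\,d_h+K$ for some constants $L>0$ and $K\ge0$. Then $\inf \mathrm{Sc}_h\le 0$.*

Theorem A contains (II) at full strength. It needs no invariance and only one of the two quasi-isometry inequalities. The new observation is that Fenchel–Nielsen coordinates contain boxes whose opposite faces are arbitrarily far apart (Lemma 1). A crude form of Gromov's cube inequality, which we prove in full, finishes the argument.

The whole proof occupies §§2–3. It uses no asymptotic dimension, curve complex, auxiliary Kähler metric or operator $K$-theory. The only index computed is that of the harmonic oscillator.

Statement (I) cannot be proved at full strength, because it is false.

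**Theorem B.** *Let $\Gamma$ be any torsion-free subgroup of finite index in the mapping class group. Then $M=\mathcal T/\Gamma$ has a complete Riemannian metric $h$ with $h\ge\|\cdot\|_T^2$ and $\mathrm{Sc}_h>0$ everywhere.*

Under the hypothesis of (I), Theorem A gives $\inf\mathrm{Sc}_h\le0$, and Theorem B shows that this is optimal. The strict inequality does hold in the bi-Lipschitz class.

**Theorem C.** *If a Riemannian metric $h$ on $\mathcal T$ is bi-Lipschitz to the Teichmüller metric, then $\inf\mathrm{Sc}_h<0$.*

Theorem C is proved in §4 and Theorem B in §5. Neither section is needed for Theorem A.

## 2. Large boxes in Teichmüller space

Fix a pants decomposition $\alpha_1,\dots,\alpha_k$. Let $x_i=\log\ell_{\alpha_i}$, where $\ell$ denotes hyperbolic length. Let $\theta_i$ be the twist about $\alpha_i$, measured in full turns. These Fenchel–Nielsen coordinates give a diffeomorphism $(x,\theta):\mathcal T\to\mathbb R^k\times\mathbb R^k$. We use three textbook facts [FM, IT].

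- **(T1)** The metric $d_T$ induces the usual topology, and its closed balls are compact.
- **(T2)** The translations $(x,\theta)\mapsto(x,\theta+m)$, $m\in\mathbb Z^k$, are $d_T$-isometries, since they are products of Dehn twists.
- **(T3)** For every essential simple closed curve $\alpha$, we have $|\log\ell_\alpha(X)-\log\ell_\alpha(Y)|\le 2d_T(X,Y)$ (Wolpert [Wo]).

**Lemma 1.** *For every $a>0$ there is $b>0$ such that any two opposite faces of the box $Q=[-a,a]^k\times[-b,b]^k$ are at $d_T$-distance at least $a$.*

*Proof.* For the faces $x_i=\pm a$, this is (T3).

By (T1), the closed $a$-neighbourhood of $P=[-a,a]^k\times[0,1]^k$ is compact. Choose $b>1$ so that all $|\theta_i|\le b$ on this neighbourhood. Suppose that $X\in Q$ and $d_T(X,Y)\le a$. Apply to both points a translation from (T2) that moves $X$ into $P$. This preserves $\theta(X)-\theta(Y)$, so
$$|\theta_i(X)-\theta_i(Y)|\le b+1<2b .$$
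Hence $X$ and $Y$ do not lie on opposite faces $\theta_i=\pm b$. ∎

## 3. Large boxes have small scalar curvature

Lemma 3 below is a non-sharp form of Gromov's cube inequality [Gr]. We use the operator and index argument of Wang, Xie and Yu [WXY], who proved the sharp form. Since any constant will do, an explicit radial potential replaces their extension of the metric and their differential equations.

**Lemma 2.** *Let $n$ be even, and let $\bar h$ be a metric on $\mathbb R^n$ that is Euclidean outside a compact set. Let $F:\mathbb R^n\to\mathbb R^n$ be Lipschitz, with $F(y)-\Lambda y$ bounded for some $\Lambda>0$. Put*
$$V=|F|^2-\sum_i|dF_i|_{\bar h}.$$
*Then there is a nonzero spinor $\psi$, with coefficients in a trivial flat bundle, such that $\psi,\nabla\psi,|y|\psi\in L^2$ and*
$$\int_{\mathbb R^n}|\nabla\psi|^2+\left(\tfrac14\mathrm{Sc}_{\bar h}+V\right)|\psi|^2\le0. \tag{1}$$

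*Proof.* Let $E$ be the graded tensor product of the spinor bundle of $\bar h$ with the constant spinor module of $\mathbb R^n$. It has rank $2^n$, Clifford multiplication $c$, and Dirac operator $D$. The second factor provides parallel, odd, self-adjoint involutions $\gamma_1,\dots,\gamma_n$ that anticommute with each other and with $c$. Set
$$B=D+\sum_iF_i\gamma_i\colon\ \mathcal H\to L^2,\qquad \mathcal H=\{\psi\in H^1:\ |y|\psi\in L^2\}.$$
The Lichnerowicz formula $D^2=\nabla^*\nabla+\frac14\mathrm{Sc}_{\bar h}$ gives
$$B^2=\nabla^*\nabla+\tfrac14\mathrm{Sc}_{\bar h}+|F|^2+\sum_ic(dF_i)\gamma_i . \tag{2}$$
This holds as an identity of quadratic forms on $C_c^\infty$, and hence on $\mathcal H$ by density. So $\|B\psi\|^2$ is at least the left side of (1), and it suffices to show that $\ker B\neq0$.

First take the Euclidean metric and $F=\Lambda y$. Then (2) is the harmonic oscillator
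$$\sum_i\left(-\partial_i^2+\Lambda^2y_i^2+\Lambda\,c(dy_i)\gamma_i\right).$$
The $c(dy_i)\gamma_i$ are commuting involutions, and $\gamma_j$ reverses the $j$-th of them while preserving the others. Their $2^n$ joint eigenspaces are therefore lines. Thus $B$ has discrete spectrum, and its kernel is spanned by $e^{-\Lambda|y|^2/2}$ times a vector on which all these involutions equal $-1$. Label the grading so that this vector is even. Then the even-to-odd part $B^+$ has index $1$.

Now join this model to $(\bar h,F)$ by linear interpolation, and trivialize the spinor bundles using Gram–Schmidt frames. The operators $B_t:\mathcal H\to L^2$ vary continuously in norm. By (2), each satisfies
$$\|\psi\|_{\mathcal H}\le C(\|B_t\psi\|+\|\psi\|).$$
The inclusion $\mathcal H\subset L^2$ is compact, so each $B_t^+$ has closed range and finite-dimensional kernel. The index is constant along a continuous path of such operators. Hence $B^+$ has index $1$, and its kernel is nonzero. ∎

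**Lemma 3.** *Let $n$ be even and let $h$ be a Riemannian metric on $\mathbb R^n$. Suppose that each pair of opposite faces $Q_i^\pm$ of $Q=[-1,1]^n$ is at $d_h$-distance at least $2R>0$. Then*
$$\min_Q\mathrm{Sc}_h\le 256\,n^2/R^2.$$

*Proof.* Choose any metric $\bar h$ that equals $h$ near $Q$ and is Euclidean outside a compact set. Define $v:Q\to Q$ by
$$v_i(y)=\min\{1,\ -1+d_h(y,Q_i^-)/R\}.$$
Then $v_i=\pm1$ on $Q_i^\pm$, and $|dv_i|\le1/R$ almost everywhere.

Let $p:\mathbb R^n\to Q$ be the Euclidean nearest-point projection, and extend $v$ by
$$u(y)=v(p(y))+y-p(y).$$
The map $u$ is Lipschitz and $u(y)-y$ is bounded. Also $u_i=y_i$ whenever $|y_i|\ge1$, so $|u|\ge1$ outside $Q$.

Put $\kappa=R/(8n)$. For $0<\delta<\kappa$, define
$$\rho=\max\{\delta,\ \kappa(1-|u|)\},\qquad F=u/\rho .$$
Lemma 2 applies with $\Lambda=1/\delta$. We estimate $V$ almost everywhere.

*On $Q$* we have $\rho\le\kappa$ and $|d\rho|\le\kappa\sqrt n/R$. Moreover $d\rho=0$ where $|u|\ge1$. Therefore
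$$\rho^2\sum_i|dF_i|\le\rho\sum_i|du_i|+|d\rho|\sum_i|u_i|\le \frac{2n\kappa}R=\frac14 ,$$
and so $V\ge(|u|^2-\frac14)/\rho^2$. This lower bound is nonnegative if $|u|\ge\frac12$. If $|u|<\frac12$, then $\rho\ge\kappa/2$. In both cases,
$$V\ge-\kappa^{-2}=-64n^2/R^2\quad\text{on }Q. \tag{3}$$

*Outside $Q$* we have $F=u/\delta$. So, with $C$ independent of $\delta$,
$$\tfrac14\mathrm{Sc}_{\bar h}+V\ge\delta^{-2}-C\delta^{-1}-C\quad\text{outside }Q. \tag{4}$$

Choose $\delta$ so small that the right side of (4) is positive. If $\min_Q\mathrm{Sc}_h>256n^2/R^2$, then $\frac14\mathrm{Sc}_{\bar h}+V>0$ almost everywhere, which contradicts (1). ∎

**Proof of Theorem A.** Given $R>0$, apply Lemma 1 with $a=2LR+K$. Opposite faces of the resulting box are at $d_h$-distance at least $2R$. After a linear rescaling of the coordinates, Lemma 3 gives $\inf\mathrm{Sc}_h\le256n^2/R^2$. Let $R\to\infty$. ∎

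This completes the proof of (II).

## 4. Further consequences of the argument

**Proof of Theorem C.** Let
$$\lambda=\inf\left\{\textstyle\int|df|_h^2\big/\int f^2:\ 0\ne f\in C_c^\infty(\mathcal T)\right\},$$
with integrals taken in the metric $h$. McMullen proved that this infimum is positive for the Teichmüller metric [Mc, Corollary 1.2]. Positivity is a bi-Lipschitz invariant, so $\lambda>0$. We now keep the gradient term in (1) and use Kato's inequality, as in [Da, WZ].

In the proof of Lemma 3, fix a cutoff $0\le\chi\le1$ that equals $1$ on $Q$ and is compactly supported where $\bar h=h$. Since $|d|\psi||\le|\nabla\psi|$,
$$\frac\lambda2\int_Q|\psi|^2\le\frac12\int\big|d(\chi|\psi|)\big|^2\le\int|\nabla\psi|^2+\|d\chi\|_\infty^2\int_{\mathbb R^n\setminus Q}|\psi|^2 .$$
Choose $\delta$ so that the right side of (4) exceeds $\|d\chi\|_\infty^2+1$. Then (1) and (3) give
$$\int_Q\left(\frac\lambda2+\frac{\mathrm{Sc}_h}4-\frac{64n^2}{R^2}\right)|\psi|^2+\int_{\mathbb R^n\setminus Q}|\psi|^2\le0 .$$
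Hence $\min_Q\mathrm{Sc}_h\le-2\lambda+256n^2/R^2$. By Lemma 1 we may let $R\to\infty$, so $\inf\mathrm{Sc}_h\le-2\lambda<0$. ∎

From now on, fix $\epsilon_0>0$ such that distinct simple closed geodesics of length less than $\epsilon_0$ are disjoint. It exists by the collar lemma.

**Remark (distances measured in the quotient).** The Farb–Weinberger conjecture can also be read with the quasi-isometry on $M$ itself. Suppose that $M$ is a finite cover, $h$ is complete, and $d_T\le Ld_h+K$ holds for the quotient distances on $M$. Then again $\inf\mathrm{Sc}_h\le0$.

To see this, let $x$ range over $I_1\times\dots\times I_k$, where $I_1<\dots<I_k$ are disjoint closed intervals of length $2a$ below $\log\epsilon_0$. On this region, $x_i$ is the logarithm of the length of the $i$-th shortest simple closed geodesic. That function descends to $M$ and is $2$-Lipschitz by (T3). So opposite $x_i$-faces are at $d_h$-distance at least $(a-K)/L$. For the twist faces, repeat the proof of Lemma 1 with the proper metric $d_h$ on $\mathcal T$ and the lattice $\Gamma\cap\mathbb Z^k$. Then apply Lemma 3.

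**Remark (hypersphericity).** Liu and Wu ask whether $(\mathcal T,d_T)$ is *hyperspherical* [LW, Question 1]. This means that it has smooth maps to $S^n$ of nonzero degree, constant outside a compact set, with arbitrarily small Lipschitz constant. Lemma 1 shows that it is.

Define $v$ on the box as in Lemma 3, using $d_T$ and $R=a/2$. It maps each face to the corresponding face, so it has degree one. Compose it with a fixed Lipschitz map $[-1,1]^n\to S^n$ of degree one that collapses the boundary, and extend by a constant. The result is $O(1/a)$-Lipschitz. Mollifying and projecting back to the sphere makes it smooth.

## 5. A counterexample to (I)

The proof of (I) in [LW] uses the assertion that a complete aspherical manifold with hyperspherical universal cover cannot have positive scalar curvature [LW, Theorem 5.2]. For noncompact manifolds, this needs *uniformly* positive scalar curvature. For example, the paraboloid $z=x^2+y^2$ is complete, contractible and positively curved. It is also hyperspherical, because its projection to the plane is a $1$-Lipschitz diffeomorphism.

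We construct a similar metric on $M$ by opening a cylindrical end into a thin cone. The use of surgery to obtain positive scalar curvature follows Block–Weinberger [BW] and the result of Farb–Weinberger announced in [Fa, Theorem 4.5]. The new point is that the cone dominates the Teichmüller metric.

We use the following published results.

**(a)** The Deligne–Mumford compactification $\overline{\mathcal M}_g$ is a compact complex orbifold. Its boundary $\Delta=\overline{\mathcal M}_g\setminus\mathcal M_g$ is a divisor given in orbifold charts by $z_1\cdots z_j=0$ [DM].

**(b)** The Teichmüller metric is the Kobayashi metric of $\mathcal T$ [Ro].

**(c)** The curve complex is homotopy equivalent to a wedge of $(2g-2)$-spheres [Ha]. In particular, it is connected and simply connected.

**(d)** Let $W$ be a compact connected manifold of dimension $n\ge6$ with $(W,\partial W)$ 2-connected. Then $W$ has a metric of positive scalar curvature that is a product near $\partial W$.

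Statement (d) combines two theorems; compare [RW, §2]. By Wall [Wa], $W$ is built on $\partial W$ from handles of index at least $3$. Dually, it is built from handles of index at most $n-3$. The Gromov–Lawson–Gajer construction extends a metric of positive scalar curvature with product boundary over each such handle [GL, Ga, Wal].

**Proof of Theorem B.**

*Step 1. The end of $M$ is a product on which $\|\cdot\|_T$ grows at most exponentially.*

Fix a smooth orbifold Riemannian metric $G$ on $\overline{\mathcal M}_g$. Let $\phi$ be the squared norm of the canonical section of $\mathcal O(\Delta)$ for some Hermitian metric. In a chart centred at a point of $\Delta$, we have $\phi=e^{f}|z_1\cdots z_j|^2$ with $f$ smooth.

The real Euler vector field $\xi_1$ of the $z_1$-plane satisfies $\xi_1\phi=(2+\xi_1f)\phi$, and $\xi_1f$ vanishes at the centre. So near each point of $\Delta$ there is a smooth vector field $\xi$ with $\xi\phi=-\phi$. This equation is preserved by averaging over the chart groups and by partitions of unity. We obtain a smooth vector field $\xi$ on $\overline{\mathcal M}_g$ satisfying it near $\Delta$. After multiplying $\phi$ by a constant, we may assume that it holds on $\{\phi<2\}$. By compactness, the flow $\Phi_s$ of $\xi$ satisfies $\|d\Phi_s\|_G\le e^{Cs}$ for $s\ge0$.

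Lift $\phi$, $\xi$ and $G$ to the manifold $M$. Then $W=\{\phi\ge1\}$ is a compact manifold with boundary $N=\{\phi=1\}$. The flow identifies $\{\phi\le1\}\subset M$ with $N\times[0,\infty)$, where $\phi=e^{-s}$. For any metric $q$ on $N$, the bound on the flow gives
$$G\le C_q\,e^{2Cs}(ds^2+q).$$

Cover $\overline{\mathcal M}_g$ by finitely many relatively compact subsets of charts. On these, $\phi$ is at most a constant times the coordinate distance to $\Delta$. So, for a uniform $c>0$, each point $z\notin\Delta$ is the centre of a coordinate ball of radius $c\,\phi(z)$ that misses $\Delta$. This ball is simply connected, so it lifts holomorphically to $\mathcal T$. By (b), $\|\cdot\|_T\le C'\phi^{-1}|\cdot|_G$. With $A=C+1$, we conclude that
$$\|\cdot\|_T^2\le C'_q\,e^{2As}(ds^2+q)\quad\text{on }N\times[0,\infty). \tag{5}$$

*Step 2. The pair $(W,N)$ is 2-connected.*

For $\epsilon<\epsilon_0$, consider the thin part $\mathcal T_{<\epsilon}=\bigcup_\alpha\{\ell_\alpha<\epsilon\}$. Finitely many of the sets $\{\ell_\alpha<\epsilon\}$ meet exactly when the curves are disjoint. In that case their intersection is convex in suitable Fenchel–Nielsen coordinates. By the nerve theorem and (c), $\mathcal T_{<\epsilon}$ is connected and simply connected.

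Let $\widetilde W$, $\widetilde N$ and $U_t$ be the preimages in $\mathcal T$ of $W$, $N$ and $N\times(t,\infty)$. The length of the shortest geodesic is bounded below on $W$, so $\mathcal T_{<\epsilon}\subset U_0$ for small $\epsilon$. By Mumford's compactness theorem [FM, Chapter 12], the complement of $\mathcal T_{<\epsilon}/\Gamma$ in $M$ is compact. So for large $t$,
$$U_t\subset\mathcal T_{<\epsilon}\subset U_0 .$$
The inclusion $U_t\subset U_0$ is a homotopy equivalence that factors through a connected, simply connected space. Hence $\widetilde N\simeq U_0$ is connected and simply connected.

The space $\widetilde W$ is a deformation retract of $\mathcal T$, so it is contractible. Thus $(\widetilde W,\widetilde N)$ is 2-connected, and so is $(W,N)$.

*Step 3. Attach a thin cone.*

Put $r=e^{As}-1$. By (d) and uniqueness of collars, $W$ has a metric of positive scalar curvature equal to $dr^2+q$ near $N$, for some metric $q$ on $N$. In particular, $\min_N\mathrm{Sc}_q>0$.

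Fix a smooth function $\beta\ge0$ with $\beta(r)=0$ for $r\le1$ and $\beta(r)=r$ for $r\ge2$. For $0<\tau<1$, extend the metric over the end by
$$h=dr^2+w(r)^2q,\qquad w=1+\tau\beta .$$
This metric is smooth and complete. The warped product formula gives
$$w^2\,\mathrm{Sc}_h=\mathrm{Sc}_q-(n-1)(n-2)(w')^2-2(n-1)\,ww'' .$$
Since $\beta'$ is bounded and $\beta''$ has compact support, the last two terms are $O(\tau)$ uniformly in $r$. Fix $\tau$ so small that $\mathrm{Sc}_h>0$ everywhere.

Finally, $dr=Ae^{As}ds$, and $w\ge c_1(1+r)=c_1e^{As}$ for some $c_1>0$. By (5), $h\ge c_2\|\cdot\|_T^2$ on the end for some $c_2>0$. After decreasing $c_2$, this also holds on the compact set $W$. The metric $h/c_2$ has the required properties. ∎
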